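\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Exponential relaxation of Fermi gases]{Exponential Relaxation for the Boltzmann--Fermi--Dirac Equation in Bounded Domain for Large Data and Down to Zero Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

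\begin{abstract}
It is an open question whether solutions of the spatially inhomogeneous Boltzmann equation for Fermi--Dirac particles relax exponentially fast when they start far from equilibrium. There are two obstacles: finite energy gives no bound on the collision frequency, and Pauli blocking suppresses the collisions near the Fermi surface at low temperature. We give a positive answer in bounded Lipschitz domains with inflow boundary condition, for hard spheres and for hard and soft cutoff potentials. For every initial datum of finite energy we construct a global solution whose free energy decays exponentially, at a rate independent of the datum. No smallness, smoothness, non-saturation or a priori bound is assumed. For a positive chemical potential the rate remains bounded below as the temperature goes to zero, and at zero temperature the gas converges exponentially to the Fermi ball. The proof uses a solution-dependent version of the space-velocity weight of Deng and Duan, together with a truncated virial identity.
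\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Models and motivations}

This paper studies how fast a gas of fermions, fed through the boundary by a reservoir, returns to equilibrium from an arbitrary state of finite energy. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outward normal $n(x)$, and put
\[
\gamma_\pm=\{(x,v)\in\pa\Omega\times\R^3:\pm v\cdot n(x)>0\},\qquad d\gamma=|v\cdot n(x)|\,dS(x)dv.
\]
The occupation number $F(t,x,v)\in[0,1]$ solves the equation of Nordheim \cite{No} and Uehling and Uhlenbeck \cite{UU},
\begin{equation}\label{BFD}
\pa_tF+v\cdot\nabla_xF=Q(F),\qquad F|_{t=0}=F_0,\qquad F|_{\gamma_-}=g.
\end{equation}
The collision operator is
\begin{gather*}
Q(F)=\int_{\R^3}\int_{\S^2}B\,(\G-\L)\,d\sigma dv_*,\\
\G=F'F_*'(1-F)(1-F_*),\qquad \L=FF_*(1-F')(1-F_*'),
\end{gather*}
where $F_*,F',F_*'$ are the values of $F$ at $v_*$ and at
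\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma.
\]
The kernel $B$ is a function of $|v-v_*|$ and $\cos\theta=\sigma\cdot(v-v_*)/|v-v_*|$. We assume that, almost everywhere,
\begin{equation}\label{kernel}
0<B\le C_B\,k(v-v_*),\qquad k(z)=|z|^\gamma+|z|,\quad\text{for some }-3<\gamma\le-2.
\end{equation}
This covers hard spheres. More generally it covers $B=|v-v_*|^ab(\cos\theta)$ for every $-3<a\le1$ and every bounded positive $b$.

The equilibrium with chemical potential $\zeta\in\R$ and temperature $T\ge0$ is
\[
\mu=\frac1{1+e^{\xi/T}}\quad(T>0),\qquad \mu=\1_{\xi<0}\quad(T=0),\qquad\text{where }\xi=\frac{|v|^2}2-\zeta.
\]
For $\zeta>0$, the sets $\{\xi<0\}$ and $\{\xi=0\}$ are the {\it Fermi ball} and the {\it Fermi surface}.

The existence theory of large solutions is well developed. Dolbeault \cite{Do} proved global existence and uniqueness for integrable kernels, and Allemand \cite{Al} extended the existence theory to domains with specular reflection. Weak solutions for more general kernels were constructed by Lions \cite{Li} and Lu \cite{Lu2}. Recently Golding and Henderson \cite{GH} obtained global classical solutions of the related Landau--Fermi--Dirac equation.

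Much less is known about rates of convergence. In the spatially homogeneous case, Lu \cite{Lu1} classified the equilibria, and Lu and Wennberg \cite{LW} proved strong convergence at high temperature. Borsoni and Lods \cite{BL} obtained an algebraic rate for hard potentials when the quantum parameter is small. In the inhomogeneous case, decay rates are available near equilibrium; see for instance Ouyang and Wu \cite{OW}. For fermions interacting only with a background, Neumann and Schmeiser \cite{NS} obtained conditional rates far from equilibrium. Ben Abdallah and Dolbeault \cite{BD} used relative entropies to study convergence, without rate, for kinetic equations with inflow data.

For the classical Boltzmann equation, the large-data rates of Desvillettes and Villani \cite{DV} and of Gualdani, Mischler and Mouhot \cite{GMM} are conditional on uniform smoothness and moment bounds. The recent works \cite{HJKLP,Le} dispense with smoothness, but they remain conditional. For example, \cite{Le} assumes a Gaussian lower bound and a weighted $L^\infty$ bound for all times. The theorem of Arkeryd and Nouri \cite{AN} for diffusive walls is unconditional and gives no rate.

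For \eqref{BFD}, two difficulties stand in the way of an exponential rate. First, the bound $F\le1$ does not control the local density. A solution of small energy may contain small, hot and very dense regions in which the collision frequency is arbitrarily large. Second, near the Fermi surface the collision frequency of the equilibrium is only of order $\xi^2+T^2$; see \cite{BP}. An estimate that relies on the coercivity of the collisions therefore degenerates as $T\to0$.

The second difficulty resembles the loss of the spectral gap for soft potentials. Deng and Duan \cite{DD} showed that an inflow boundary restores that gap. They multiplied the linearized equation by the bounded weight $\exp(-q\,x\cdot v/\br v)$, on which the transport operator produces the damping $q|v|^2/\br v$. The multiplier $x\cdot v/\br v$ is also related to the moment lemma of Lions and Perthame \cite{LP}. We take the idea of \cite{DD} from the linearized setting to the free energy of large solutions, and use it to overcome both difficulties.

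\subsection{Notations}

We write $\br v=(1+|v|^2)^{1/2}$ and take the origin in $\Omega$. The data always satisfy
\begin{equation}\label{data}
0\le F_0,\,g\le1,\qquad \iint_{\Omega\times\R^3}\br v^2F_0\,dxdv+\int_0^t\!\int_{\gamma_-}\br v^2g\,d\gamma ds<\infty\quad\text{for all }t>0.
\end{equation}
The measure $d\Xi=B\,dvdv_*d\sigma$ is invariant under the exchange of the two particles, and under the exchange of $(v,v_*)$ with $(v',v_*')$. We call $v,v_*$ {\it partners}, and likewise $v',v_*'$.

Let $h(a|b)=a\log(a/b)-a+b$. The density of {\it free energy} is
\begin{equation}\label{phi}
\phi(F)=T\big\{h(F|\mu)+h(1-F|1-\mu)\big\}\quad(T>0),\qquad \phi(F)=|\xi|\,|F-\mu|\quad(T=0).
\end{equation}
We set
\begin{gather*}
\Theta(t,x)=\int_{\R^3}\phi(F)\,dv,\qquad \E(t)=\int_\Omega\Theta\,dx,\qquad \E_\pm(t)=\int_{\gamma_\pm}\phi(F)\,d\gamma,\\
D(t,x)=\frac14\int(\G-\L)\log\frac\G\L\,d\Xi.
\end{gather*}
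The quantity $\E_-$ depends only on $g$, and it vanishes when $g=\mu$.

Given a time interval $(t_1,t_2)$, a {\it flight} is a maximal subinterval $(s_0,s_1)$ during which the point $x(s)=y+sv$ stays in $\Omega$. A dot denotes the derivative along a flight. To {\it sum over flights} means to add over these subintervals and to integrate in $dydv$. By the area formula, this turns $\int_{s_0}^{s_1}ds$ into the integral over $(t_1,t_2)\times\Omega\times\R^3$. The starting points give the measure $dxdv$ at time $t_1$ together with $d\gamma ds$ on $\gamma_-$. The end points give $dxdv$ at time $t_2$ together with $d\gamma ds$ on $\gamma_+$.

\begin{Def}\label{defsol}
A mild solution of \eqref{BFD} is a function $0\le F\le1$, with energy bounded on bounded time intervals, which on almost every flight is absolutely continuous, satisfies $\dot F=Q(F)$, and starts from the value given by $F_0$ or $g$. It is called regular if
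\begin{equation}\label{reg}
\int_0^t\!\int_\Omega\int\br v^2FF_*\,d\Xi\,dxds<\infty\quad\text{for all }t>0.
\end{equation}
\end{Def}

By Lemma \ref{Lemcoll} below, $Q(F)$ is locally integrable for such functions. Condition \eqref{reg} only serves to justify the collision symmetries, and the value of the integral enters no estimate.

Finally, we fix $\zeta\in\R$ and a range of temperatures $[T_0,T_1]$ with $T_1>0$, where
\begin{equation}\label{range}
T_0=0\ \text{ if }\zeta>0,\qquad 0<T_0\le T_1\ \text{ if }\zeta\le0.
\end{equation}
Unless otherwise stated, constants depend only on $B$, $\zeta$, $T_0$, $T_1$ and the diameter of $\Omega$. In particular they do not depend on $T$ or on the solution. The notation $a\approx b$ means $C^{-1}a\le b\le Ca$.

\subsection{Exponential decay for regular solutions}

Our first result is an a priori estimate.

\begin{Thm}\label{Main1}
Assume \eqref{kernel}, \eqref{data} and \eqref{range}. There is $\lambda>0$, depending only on $B$, $\zeta$, $T_0$, $T_1$ and the diameter of $\Omega$, such that every regular solution of \eqref{BFD} satisfies
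\begin{equation}\label{decay}
\E(t)\le2e^{-\lambda t}\E(0)+6\int_0^te^{-\lambda(t-s)}\E_-(s)\,ds
\end{equation}
for all $t\ge0$ and all $T\in[T_0,T_1]$.
\end{Thm}

The $H$-theorem bounds the free energy that leaves $\Omega$. The task is to show that this outflow, together with $TD$, controls the free energy inside. We divide the states into three groups.

For states whose velocity is not small and whose occupation lies below a fixed Maxwellian, we use along each flight the weight
\begin{equation}\label{W}
W(s)=\exp\Big(q\frac{x(s)\cdot v}{\br v}+C_0\br v\int_{s_0}^s\Theta(s',x(s'))\,ds'\Big).
\end{equation}
The first term in the exponent is that of \cite{DD}. Its sign is reversed, because we estimate the interior from the outgoing side. The second term compensates for the unbounded collision frequency. It is bounded except on a family of flights of small measure. This step needs no lower bound on the collision rate, so the degeneracy at the Fermi surface does no harm.

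For occupations above the Maxwellian we use the weight $x\cdot v$. It is a collision invariant, so collisions within a dense region do not contribute.

Slow states are not reached by transport. They lie far from the Fermi surface when $T$ is small, and collisions relax them at a rate of order one.

\subsection{Exponential decay for data of finite energy}

Since the size of \eqref{reg} plays no role, the estimate survives approximation. This gives our main result.

\begin{Thm}\label{Main2}
Assume \eqref{kernel} and \eqref{range}. For all data satisfying \eqref{data}, problem \eqref{BFD} has a global mild solution which satisfies \eqref{decay} for all $t\ge0$ and $T\in[T_0,T_1]$. In particular, if $g=\mu$, then
\begin{equation}\label{L1}
\E(t)\le2e^{-\lambda t}\E(0),\qquad \|F(t)-\mu\|_{L^1(\Omega\times\R^3)}\le C\big(\E(0)^{1/2}+\E(0)\big)e^{-\lambda t/2}.
\end{equation}
If $B$ is integrable on $\R^3\times\S^2$, then the mild solution is unique and regular.
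\end{Thm}

To our knowledge, this is the first exponential convergence theorem for the inhomogeneous Boltzmann--Fermi--Dirac equation with arbitrarily large data. The initial state may contain vacuum, saturated regions $\{F_0=1\}$, and unbounded densities. For $\zeta>0$ and $T=0$, the theorem gives exponential convergence to the Fermi ball. For an inflow that is far from equilibrium but has bounded energy flux, \eqref{decay} gives a bound on the energy that is uniform in time.

Some questions remain open. For hard spheres we do not prove uniqueness. The decay is established for the solution that we construct and for all regular solutions, and we make no claim about other mild solutions. The rate $\lambda$ can be computed from the proof, but we do not expect it to be optimal. The bound $F\le1$ is used throughout, so nothing is asserted about the classical limit. It would also be interesting to treat closed vessels and kernels without cutoff.

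Section \ref{sec2} collects estimates on the free energy and the collision integrals. Section \ref{sec3} treats the three groups of states. Theorems \ref{Main1} and \ref{Main2} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Basic estimates}\label{sec2}

In Sections \ref{sec2} and \ref{sec3} we assume $T>0$. We use three elementary properties of $h$. For $a,a_1\ge0$, $b,b_1>0$ and $u\in\R$,
\begin{gather}
(\sqrt a-\sqrt b)^2\le h(a|b)\le (a-b)^2/b,\label{h1}\\
u(a-b)\le h(a|b)+\tfrac12b\,u^2e^{|u|},\label{young}\\
h(aa_1|bb_1)\le2(a_1+b_1)h(a|b)+2(a+b)h(a_1|b_1).\label{hprod}
\end{gather}
Inequality \eqref{young} follows from Young's inequality $ua\le h(a|b)+b(e^u-1)$, used in this way in \cite{BGL}. Inequality \eqref{hprod} follows from \eqref{h1} and the identity
\[
h(aa_1|bb_1)=a_1h(a|b)+a\,h(a_1|b_1)+(a-b)(a_1-b_1).
\]

We count particles outside the Fermi ball and holes inside it. That is, we put
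\[
(N,N_0)=(F,\mu)\ \text{ if }\xi\ge0,\qquad (N,N_0)=(1-F,1-\mu)\ \text{ if }\xi<0,\qquad G=N/N_0.
\]
Then $N_0=(1+e^{|\xi|/T})^{-1}\le\frac12$. To avoid the singularity of the logarithm at zero, we replace $\phi$ by
\[
\beta(F)=TN_0\Psi(G),\qquad \Psi(G)=\int_1^G\omega(s)\,ds,\qquad \omega(G)=\log\frac{1+G}2.
\]
The function $\Psi$ is convex and positive away from $G=1$, where it has a double zero. It behaves like $G\log G$ at infinity. Hence $\Psi(G)\approx h(G|1)$ on $[0,\infty)$, and
\begin{equation}\label{Psi}
\Psi\le(G-1)\omega,\qquad \omega^2e^{|\omega|/2}\le C\Psi,\qquad G\omega\le C\Psi\ \text{ for }G\ge3.
\end{equation}

We also need three Maxwellian thresholds. For $j=0,1,2$ let
\[
M_j(v)=\exp\Big(\frac1T\Big(A_j-\frac{3-j}8|v|^2\Big)\Big),\qquad A_0=|\zeta|+T_1+1,\quad A_{j+1}=2A_j+4,
\]
so that $M_0\le M_1\le M_2$. Put
\[
\wh F=\min(F,M_2),\qquad V=F-\wh F,\qquad \wh\phi=\phi(\wh F),\qquad \Gamma(v)=e^{-|v|^2/(16T_1)}.
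\]

\begin{Lem}\label{Lemphi}
Let $F\in[0,1]$ and $0<T\le T_1$.
\begin{enumerate}
\item[(i)] We have $\phi\approx\beta$ and $\phi+T|\omega(G)|\le C\br v^2$.
\item[(ii)] If $F\ge M_0$, then $|v|>1$ and $\phi\approx\br v^2F$.
\item[(iii)] We have $\mu\le\min(1,M_2)\le C\Gamma^2$, $\ \wh\phi\le C\Gamma$, and $\wh\phi\le\phi\le C(\wh\phi+\br v^2V)$.
\item[(iv)] For $j=0,1$ and all $v,v_*$,
\begin{equation}\label{MM}
e^{(|v|+|v_*|)/T}M_j(v)M_j(v_*)\le M_{j+1}(v)\Gamma(v_*)^2,\qquad e^{|v|/T}M_j(v)\le M_{j+1}(v).
\end{equation}
\item[(v)] For $0<\ve\le1$ there is a function $0\le w_\ve(v)\le1$, independent of $F$, such that
\begin{equation}\label{pinsker}
|F-\mu|\le\ve^{-1}\phi+w_\ve,\qquad \int_{\R^3}\br v\,w_\ve\,dv\le C\ve.
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{h1}, $h(1-N|1-N_0)\le2(N-N_0)^2\le8h(N|N_0)$. Thus $\phi\approx Th(N|N_0)\approx\beta$. Both $\phi$ and $T|\omega|$ are at most $T\log(1/N_0)\le T\log2+|\xi|$. This gives (i).

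If $M_0\le F\le1$, then $|v|^2\ge8A_0/3$, so $|v|>1$ and $\xi>0$. Since $\mu\le e^{-\xi/T}$, we have
\[
T_1+1+|v|^2/8\le T\log(F/\mu)\le C\br v^2.
\]
Moreover, $h(F|\mu)$ lies between $F(\log(F/\mu)-1)$ and $F\log(F/\mu)$. This proves (ii).

The first claim in (iii) follows from $\mu\le M_0$ and $T\le T_1$. Where $M_2\ge1$, the velocity is bounded and $\wh\phi\le C$. Elsewhere, convexity and (ii) give $\wh\phi\le\phi(0)+\phi(M_2)\le C\br v^2M_2$. The last claim follows from (ii), because $\phi$ increases on $[\mu,1]$.

The first inequality in (iv) follows from $|v|\le2+|v|^2/8$. The second follows by taking $v_*=0$.

For (v), apply \eqref{young} to $N$ and $N_0$ with $u=\pm\ve/T$. This gives
\[
|F-\mu|\le\ve^{-1}\phi+\frac\ve{2T}e^{(\ve-|\xi|)/T}.
\]
We may therefore take $w_\ve=1$ for $|\xi|\le2\ve$, and $w_\ve=\frac\ve{2T}e^{-|\xi|/(2T)}$ for $|\xi|>2\ve$. The integral bound follows on using $\xi$ as the radial variable.
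\end{proof}

Next we write $Q(F)=(1-F)\nu^+-F\nu^-$, where
\[
\nu^\pm=\iint B\,\pi^\pm\,d\sigma dv_*,\qquad \pi^+=F'F_*'(1-F_*),\qquad \pi^-=F_*(1-F')(1-F_*').
\]
Let $(p,r)=(\nu^+,\nu^-)$ if $\xi\ge0$, and $(p,r)=(\nu^-,\nu^+)$ if $\xi<0$. Along a flight we then have
\begin{equation}\label{Ndot}
\dot N=(1-N)p-Nr.
\end{equation}
A subscript $0$ on $\pi^\pm,\nu^\pm,p,r$ indicates the value for $F=\mu$. A hat indicates the value for $\wh F$. Since $Q(\mu)=0$, we have $(1-N_0)p_0=N_0r_0$.

\begin{Lem}\label{Lemcoll}
For $u=u(v)\ge0$ put $[u]=u_*+u'\Gamma_*'+\Gamma'u_*'$. Then
\begin{equation}\label{conv}
\iint B\,[u]\,d\sigma dv_*\le C\,k*u,\qquad\text{and}\qquad \iint B\,u'u_*'\,d\sigma dv_*\le C\,k*u\ \text{ if }u\le1.
\end{equation}
Consequently,
\begin{equation}\label{nu}
\nu^++\nu^-\le C\br v\Big(1+\int\br{v_*}F_*\,dv_*\Big)\le C\br v(1+\Theta).
\end{equation}
Moreover, under \eqref{range} there are $c_0>0$ and $\delta_0\in(0,1]$ such that
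\begin{equation}\label{c0}
p_0+r_0\ge c_0\quad\text{for }|v|\le\delta_0.
\end{equation}
\end{Lem}

\begin{proof}
Put $y=v'-v$, $y'=v_*'-v$ and $z=v_*-v=y+y'$. Then $y\perp y'$, and Carleman's representation \cite{Ca} reads
\begin{equation}\label{carleman}
\iint f\,d\sigma dv_*=4\int_{\R^3}\frac{dy}{|y|}\int_{y^\perp}\frac f{|z|}\,dy'.
\end{equation}
This measure is symmetric in $y$ and $y'$. We have $B/|z|\le C(|z|^{\gamma-1}+1)$. The integral of $|z|^{\gamma-1}$ over $y^\perp$ equals $C|y|^{\gamma+1}$, and the integrals of $\Gamma$ over planes are bounded. As $|y|^{-1}\le k(y)$, the first bound in \eqref{conv} follows.

For the second bound we may assume by symmetry that $|y'|\le|y|$, and we use $u_*'\le1$. The inner integral in \eqref{carleman} is then at most $C(|y|^{\gamma+1}+|y|^2)u(v+y)$, as required.

Hence $\nu^\pm\le Ck*F$. Using $F\le1$ near the singularity of $k$, we obtain the first inequality in \eqref{nu}. The second follows from $F\le C\Gamma^2+C\br v^{-2}\phi$, which holds by Lemma \ref{Lemphi}.

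If $\zeta\le0$, then $T\ge T_0>0$. In this case $\pi_0^+$ is bounded below for $|v|\le1$ and $1\le|z|\le2$, and \eqref{c0} follows from $B>0$. If $\zeta>0$, let $v_F=\sqrt{2\zeta}$ and consider the collisions with
\[
|v|\le v_F/20,\qquad 1.1\,v_F\le|z|\le1.2\,v_F,\qquad |\cos\theta|\le0.1.
\]
They satisfy $|v_*|>v_F$ and $|v'|,|v_*'|\le(0.05+1.2\sqrt{0.55})v_F<v_F$. Thus $\pi_0^+\ge1/8$ at every temperature, and \eqref{c0} follows again.
\end{proof}

From now on the kernel enters the estimates only through $C_B$, $\gamma$, $c_0$ and $\delta_0$. The proof of \eqref{c0} used only relative speeds in a fixed compact subset of $(0,\infty)$. Therefore all our constants are uniform for the truncated kernels
\begin{equation}\label{Bm}
B_m=B\,\1_{1/m\le|v-v_*|\le m},\qquad m\text{ large}.
\end{equation}

\begin{Lem}\label{LemH}
Every regular solution satisfies, for $0\le t_1<t_2$,
\begin{equation}\label{Hthm}
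\E(t_2)+\int_{t_1}^{t_2}\Big(\E_++T\int_\Omega D\,dx\Big)ds\le\E(t_1)+\int_{t_1}^{t_2}\E_-\,ds.
\end{equation}
\end{Lem}

\begin{proof}
For $0<\ve\le1/2$ let $F_\ve=(1-\ve)F+\ve\mu$, and form $\G_\ve,\L_\ve$ with $F_\ve$. Along flights, $\frac d{ds}\phi(F_\ve)=(1-\ve)T\ell_\ve Q(F)$, where
\[
\ell_\ve=\log\frac{F_\ve}{1-F_\ve}+\frac\xi T,\qquad |\ell_\ve|\le C_{\ve,T}\br v^2.
\]
By \eqref{reg}, we may sum over flights and symmetrize:
\[
\int\ell_\ve Q(F)\,dv=-\frac14\int(\G-\L)\log\frac{\G_\ve}{\L_\ve}\,d\Xi.
\]
Since $\G\le16\G_\ve$ and $\L\le16\L_\ve$, the negative part of $(\G-\L)\log(\G_\ve/\L_\ve)$ is at most
\[
16(\G_\ve+\L_\ve)\le16(F'+\mu')(F_*'+\mu_*')+16(F+\mu)(F_*+\mu_*).
\]
The right-hand side is integrable for $d\Xi\,dxds$. On the incoming side and at time $t_1$ we use $\phi(F_\ve)\le\phi(F)$. Fatou's lemma, applied to the other terms as $\ve\to0$, gives \eqref{Hthm}.
\end{proof}

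\section{Weighted estimates}\label{sec3}

Throughout this section $F$ is a regular solution, $t>0$ is fixed, and flights are taken in $(0,t)$. The symbol $\iiint$ denotes the integral over $(0,t)\times\Omega\times\R^3$. Put
\[
\K=\E(0)+\int_0^t\E_-\,ds.
\]
By Lemma \ref{LemH}, each of the quantities $\E(t)$, $\int_0^t\E_+ds$ and $T\int_0^t\!\int_\Omega D\,dxds$ is at most $\K$. For $0<\delta\le1\le\rho$ we define
\[
X_\delta=\iiint\1_{|v|\ge\delta}\br v\wh\phi,\qquad X_{\delta,\rho}=\iiint\1_{\delta\le|v|\le\rho}\,\phi,\qquad Z=\iiint\br vV.
\]
No constant below depends on $t$.

\begin{Lem}\label{Lemfast}
For all $0<\delta\le1\le\rho$ and $\ve>0$,
\[
X_\delta+X_{\delta,\rho}\le C_{\delta,\rho,\ve}\,\K+\ve\int_0^t\E\,ds.
\]
\end{Lem}

\begin{proof}
Let $b=\beta(F)$ for $|v|\le\rho$ and $b=\beta(\wh F)$ for $|v|>\rho$. By Lemma \ref{Lemphi}, we have $b\le C\phi$ and $b\le C_\rho\Gamma$. It suffices to estimate $\iiint\1_{|v|\ge\delta}\br vb$.

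\medskip\noindent{\bf Step 1.} We derive a differential inequality along flights. Put
\[
d(v)=\iint B\,(\sqrt\G-\sqrt\L)^2\,d\sigma dv_*,\qquad\text{so that }\int d\,dv\le D.
\]
Apply the identity $a_1-a=2\sqrt a(\sqrt{a_1}-\sqrt a)+(\sqrt{a_1}-\sqrt a)^2$, where $a$ is that one of $\G,\L$ which contains the factor $N$. By \eqref{Ndot} and the Cauchy--Schwarz inequality,
\[
|\dot N|\le2\sqrt{Nrd}+d,\qquad \dot N\ge-Nr.
\]
Where the truncation is active, $\dot b=0$ almost everywhere. Elsewhere $\dot b=T\omega(G)\dot N$. If $G\le3$, then $|\omega|\le1$, and \eqref{Psi} gives
\[
|\dot b|\le T\omega^2Nr+2Td\le Crb+2Td.
\]
If $G\ge3$, then $\omega>0$, and \eqref{Psi} gives $\dot b\ge-T\omega Nr\ge-Crb$. In view of \eqref{nu}, there is thus a constant $C_0$ such that
\begin{equation}\label{bdot}
\dot b\ge-C_0\br v(1+\Theta)\,b-2Td.
\end{equation}

\medskip\noindent{\bf Step 2.} Take the weight \eqref{W} with this $C_0$ and $q=(C_0+1)(1+\delta^{-2})$. For $|v|\ge\delta$,
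\[
\dot W=\Big(q\frac{|v|^2}{\br v}+C_0\br v\Theta\Big)W\ge\big(\br v+C_0\br v(1+\Theta)\big)W.
\]
Together with \eqref{bdot}, this gives
\begin{equation}\label{Wb}
\frac d{ds}(Wb)\ge\br vWb-2TWd.
\end{equation}
Given $\Lambda>0$, call a flight {\it transparent} if $\br v\int_{s_0}^{s_1}\Theta\,ds\le\Lambda$, and {\it opaque} otherwise. On a transparent flight, $W$ and $W^{-1}$ are bounded in terms of $\delta$ and $\Lambda$. Integrating \eqref{Wb}, we find
\[
\int_{s_0}^{s_1}\br vb\,ds\le C_{\delta,\Lambda}\Big(b(s_1)+T\int_{s_0}^{s_1}d\,ds\Big).
\]
The sum of the right-hand side over flights is at most $C_{\delta,\Lambda}\K$.

Every flight lasts at most $\operatorname{diam}\Omega/|v|$. Hence, on an opaque flight with $|v|\ge\delta$,
\[
\int_{s_0}^{s_1}\br vb\,ds\le\frac{C_\rho}\delta\,\Gamma\le\frac{C_\rho}{\delta\Lambda}\,\br v\Gamma\int_{s_0}^{s_1}\Theta\,ds.
\]
The sum of this over flights is at most $C_\rho(\delta\Lambda)^{-1}\int_0^t\E\,ds$. We conclude by taking $\Lambda$ large.
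\end{proof}

The second estimate concerns the energy carried above the thresholds.

\begin{Lem}\label{Lemtail}
We have $\iiint\br v^2V\le C(\K+X_1+Z)$.
\end{Lem}

\begin{proof}
At fixed $(s,x)$, let $\H_j=\{v:F>M_j\}$ and $\psi=v\1_{\H_1}$. The function $U=(F-M_1)_+$ satisfies
\[
\frac d{ds}(x\cdot v\,U)=|v|^2U+x\cdot\psi\,Q(F).
\]
By Lemma \ref{Lemphi}(ii), we have $|v|U\le C\phi$ and $\br v^2V\le2|v|^2U$. We sum over flights and symmetrize, which is allowed by \eqref{reg}. This gives
\begin{equation}\label{virial}
\iiint\br v^2V\le C\K+C\int_0^t\!\int_\Omega\int_{\L>\G}(\L-\G)\,|\Delta\psi|\,d\Xi\,dxds,
\end{equation}
where $\Delta\psi=\psi'+\psi_*'-\psi-\psi_*$.

Consider a collision with $\L>\G$ and $\Delta\psi\ne0$. By conservation of momentum, at least one of its four velocities lies in $\H_1$ and at least one does not. Let $w$ be the fastest of those that do not. We write $\tilde u$ for the partner of a velocity $u$. Conservation of momentum and of energy give
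\begin{equation}\label{dpsi}
|\Delta\psi|\le3|w|\le3(|u|+|\tilde u|)
\end{equation}
for each of the four velocities $u$. Conservation of energy also gives $M_j(v)M_j(v_*)=M_j(v')M_j(v_*')$. Put
\[
f=F\1_{\H_0},\qquad a=\br v\wh F\,\1_{\H_0}+V,\qquad\text{so that }f\le a.
\]
We claim that
\begin{equation}\label{claim}
(\L-\G)|\Delta\psi|\le3T(\L-\G)\log\frac\L\G+C\sum_ua(u)\Gamma(\tilde u)+C(\Gamma'+\Gamma_*')ff_*,
\end{equation}
where the sum runs over the four velocities. Recall that $\L\le FF_*$, and that $F\le C\Gamma^2$ outside $\H_2$. Up to an exchange of the two particles, there are three cases.

\medskip\noindent{\bf Case I: $v,v_*\notin\H_0$.} Some $u\in\{v',v_*'\}$ lies in $\H_1$. By \eqref{MM},
\[
\L\le M_0(u)M_0(\tilde u)\le M_1(u)\Gamma(\tilde u)^2\le\wh F(u)\Gamma(\tilde u)^2.
\]
With \eqref{dpsi}, we get $\L|\Delta\psi|\le Ca(u)\Gamma(\tilde u)$.

\medskip\noindent{\bf Case II: $v\in\H_0$ and $v,v_*\notin\H_2$.} Here $\L\le C\wh F\,\Gamma_*^2$, so $\L|\Delta\psi|\le Ca\Gamma_*$.

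\medskip\noindent{\bf Case III: $v\in\H_2$.} If $w=v_*$, then $\L|\Delta\psi|\le3f\,|v_*|F_*\le Ca\Gamma_*$. So we may assume $w\in\{v',v_*'\}$.

Suppose first that $M_2(w)>1$. Then $|w|\le C$, so that $|\Delta\psi|\le C$ and $\Gamma(w)\ge1/C$. Since $F_*\le C\Gamma_*+f_*$, we obtain
\[
\L|\Delta\psi|\le Ca\Gamma_*+C\Gamma(w)ff_*.
\]

Suppose now that $M_2(w)\le1$. If $\L\ge e^{|w|/T}\G$, then $|\Delta\psi|\le3T\log(\L/\G)$, and \eqref{claim} holds. Otherwise
\[
\L\le e^{|w|/T}\G\le e^{|w|/T}M_1(w)F(\tilde w).
\]
If $\tilde w\in\H_1$, then \eqref{MM} gives $\L\le M_2(w)f(\tilde w)\le C\Gamma(w)^2a(\tilde w)$. Thus $\L|\Delta\psi|\le Ca(\tilde w)\Gamma(w)$. If $\tilde w\notin\H_1$, then \eqref{MM} gives
\[
\L\le e^{(|v|+|v_*|)/T}M_1(v)M_1(v_*)\le M_2(v)\Gamma_*^2=\wh F\,\Gamma_*^2,
\]
and we conclude as in Case II. This proves \eqref{claim}.

\medskip
We integrate \eqref{claim} against $d\Xi$. The first term contributes at most $12TD$. By the symmetries of $d\Xi$ and \eqref{conv}, the other two contribute at most
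\[
C\int a\,\Gamma_*\,d\Xi+C\int\Gamma f'f_*'\,d\Xi\le C\int\Gamma\,(k*a)\,dv\le C\int\br va\,dv.
\]
Finally, $\br va\le C\1_{|v|\ge1}\wh\phi+\br vV$ by Lemma \ref{Lemphi}(ii). The lemma now follows from \eqref{virial}.
\end{proof}

It remains to treat the slow states. The entropy production enters \eqref{Hthm} with the factor $T$, which is too weak at low temperature. We use the equation \eqref{Ndot} instead.

\begin{Lem}\label{Lemslow}
There is $\delta\in(0,1]$ such that $\iiint\1_{|v|<\delta}\,\phi\le C(\K+X_\delta+Z)$.
\end{Lem}

\begin{proof}
Let $|v|\le\delta_0$, and write $\beta=\beta(F)$. For these velocities, $\wh F=F$ and $\beta+T|\omega|+p_0+r_0\le C$.

\medskip\noindent{\bf Step 1.} We compare the collision rates with their equilibrium values. Since $|v|\le1$, we have $|v'|^2,|v_*'|^2\le1+|v_*|^2$. Hence $\wh F_*+\mu_*\le C\min(\Gamma',\Gamma_*')$. Changing one factor at a time, we find
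\begin{equation}\label{pi1}
|\pi^\pm-\wh\pi^\pm|\le V'V_*'+C[V],\qquad |\wh\pi^\pm-\pi_0^\pm|\le C\big[|\wh F-\mu|\big].
\end{equation}
Applying \eqref{hprod} twice, we find in the same way
\begin{equation}\label{pi2}
\begin{aligned}
Th(\wh\pi^+|\pi_0^+)&\le C\big(\wh\phi_*+(\wh F_*'+\mu_*')\wh\phi'+(\wh F'+\mu')\wh\phi_*'\big)\le C[\wh\phi],\\
Th(\wh\pi^-|\pi_0^-)&\le C\big(\wh\phi_*+(\wh F_*+\mu_*)(\wh\phi'+\wh\phi_*')\big)\le C[\wh\phi].
\end{aligned}
\end{equation}
Let $K\ge2$ and $y\in\R$. We apply \eqref{young} with $u=y/K$, integrate against $B\,d\sigma dv_*$, and use \eqref{pi2} and \eqref{conv}. This gives
\begin{equation}\label{rates}
Ty\,(\wh\nu^\pm-\nu_0^\pm)\le CK\,k*\wh\phi+\frac TK\,\nu_0^\pm\,y^2e^{|y|/2}.
\end{equation}

\medskip\noindent{\bf Step 2.} By \eqref{Ndot} and $(1-N_0)p_0=N_0r_0$, we can write $\dot\beta=\sum_{j=1}^4S_j$, where
\begin{align*}
S_1&=-(p_0+r_0)\,T\omega\,(N-N_0),& S_2&=T\omega\,\{(1-N)(p-\wh p)-N(r-\wh r)\},\\
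S_3&=T\omega\,(1-N)(\wh p-p_0),& S_4&=-T\omega N(\wh r-r_0).
\end{align*}
By \eqref{Psi} and \eqref{c0}, $S_1\le-c_0\beta$. By \eqref{pi1} and \eqref{conv}, $S_2\le Ck*V$.

For $S_3$ we use \eqref{rates} with $y=(1-N)\omega$. Since $p_0\le2N_0r_0\le CN_0$, \eqref{Psi} gives
\begin{equation}\label{S3}
S_3\le CK\,k*\wh\phi+\frac CK\beta.
\end{equation}
If $G\le3$, we write $S_4=N_0Ty(\wh r-r_0)$ with $y=-G\omega$. Then $y^2e^{|y|/2}\le C\Psi$, so $S_4$ also satisfies the bound \eqref{S3}. If $G\ge3$, then $0\le T\omega N\le C\beta$. By \eqref{pi1}, \eqref{conv}, \eqref{pinsker} and $\beta\le C$,
\[
S_4\le C\beta\,k*|\wh F-\mu|\le C\ve^{-1}k*\wh\phi+C\beta\,k*w_\ve.
\]
Splitting the convolution at distance $\eta\in(0,1)$, we get $k*w_\ve\le C\eta^{3+\gamma}+C\eta^\gamma\ve$ for $|v|\le1$. We choose $\eta$ small, then $\ve$ small, and $K$ large. It follows that
\begin{equation}\label{slowode}
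\dot\beta\le-\frac{c_0}2\beta+C\,k*(\wh\phi+V)\qquad\text{for }|v|\le\delta_0.
\end{equation}

\medskip\noindent{\bf Step 3.} Let $\delta\le\delta_0$. The integral $\int_{|v|<\delta}k(v-u)\,dv$ is at most $C\br u$ for all $u$, and at most $C\delta^{3+\gamma}$ for $|u|<\delta$. We sum \eqref{slowode} over the flights with $|v|<\delta$. The starting values contribute at most $C\K$, and the end values have a good sign. Hence
\[
\iiint\1_{|v|<\delta}\,\phi\le C\K+C\delta^{3+\gamma}\iiint\1_{|v|<\delta}\,\phi+C(X_\delta+Z),
\]
with $C$ independent of $\delta$. The left-hand side is finite, so the lemma follows for $\delta$ small.
\end{proof}

\section{Exponential decay for regular solutions}\label{sec4}

\begin{proof}[Proof of Theorem \ref{Main1}]
We proceed in three steps, assuming $T>0$ in the first two.

\medskip\noindent{\bf Step 1.} Fix $\delta$ as in Lemma \ref{Lemslow}. By Lemma \ref{Lemphi}(iii) and Lemmas \ref{Lemtail} and \ref{Lemslow},
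\[
\int_0^t\E\,ds\le\iiint\1_{|v|<\delta}\,\phi+CX_\delta+C\iiint\br v^2V\le C(\K+X_\delta+Z).
\]
By Lemma \ref{Lemphi}(ii), $\br vV\le C\1_{|v|\ge1}\br v^{-1}\phi$. Therefore, for every $\rho\ge1$,
\[
Z\le\frac C\rho\int_0^t\E\,ds+CX_{\delta,\rho},
\]
with $C$ independent of $\rho$. We fix $\rho$ large, and then apply Lemma \ref{Lemfast} with $\ve$ small. Since $\int_0^t\E\,ds$ is finite, we obtain
\begin{equation}\label{integrated}
\int_0^t\E\,ds\le C_1\Big(\E(0)+\int_0^t\E_-\,ds\Big)\qquad\text{for all }t>0.
\end{equation}

\medskip\noindent{\bf Step 2.} We pass from \eqref{integrated} to an exponential rate as in Datko's theorem \cite{Da}. By \eqref{Hthm}, $\E(t)\le\E(s)+\int_0^t\E_-$ for $0\le s\le t$. We average this over $s$, use \eqref{integrated}, and take $t=\tau:=2C_1$. The result is
\[
\E(\tau)\le\frac12\E(0)+\frac32\int_0^\tau\E_-\,ds.
\]
Time translates of regular solutions are regular, so we may iterate. For $j\tau\le t<(j+1)\tau$ we obtain
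\[
\E(t)\le2^{-j}\E(0)+\frac32\sum_{i=0}^{j-1}2^{i+1-j}\int_{i\tau}^{(i+1)\tau}\E_-\,ds+\int_{j\tau}^t\E_-\,ds.
\]
This implies \eqref{decay} with $\lambda=\tau^{-1}\log2$.

\medskip\noindent{\bf Step 3.} Let $\zeta>0$. The notion of a regular solution does not involve $T$, and $\lambda$ is the same for all $T\in(0,T_1]$. We may therefore keep $F$ fixed and let $T\to0$. Indicating the temperature by a subscript, we have
\[
\phi_T-\phi_0=T\big\{F\log F+(1-F)\log(1-F)+\log(1+e^{-|\xi|/T})\big\}.
\]
Hence $|\phi_T-\phi_0|\le CT(\br v^2F+e^{-|v|^2}+\Gamma)$. By \eqref{data} and the finiteness of the energy, every term of \eqref{decay} converges to its value at $T=0$.
\end{proof}

\section{Exponential decay for data of finite energy}\label{sec5}

The construction follows the strategy of Dolbeault \cite{Do} for integrable kernels and of Lions \cite{Li} and Lu \cite{Lu2} for the passage to the limit. We give the details, since those works do not treat the inflow problem. We use the averaging lemma of \cite{GLPS} in the following form. If $f_m$ and $(\pa_t+v\cdot\nabla_x)f_m$ are bounded in $L^p_{\rm loc}$ with $1<p<\infty$, then for each $\chi\in C_c^\infty(\R^3)$ the averages $\int f_m\chi\,dv$ are relatively compact in $L^p_{\rm loc}$.

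\begin{proof}[Proof of Theorem \ref{Main2}]
Let $F_{\rm free}$ be the solution of \eqref{BFD} without collisions. For a function $S(t,x,v)$, let $\mathcal IS(t,x,v)$ be its integral along the flight through $(t,x,v)$, from the start of the flight to time $t$. The mild formulation then reads $F=F_{\rm free}+\mathcal IQ(F)$.

\medskip\noindent{\bf Step 1. Integrable kernels.} Suppose that $\|B\|_{L^1(\R^3\times\S^2)}<\infty$, and let $\bar F=\min(1,\max(0,F))$. The map $F\mapsto Q(\bar F)$ is Lipschitz on $L^\infty$. Hence the Picard iterates for $F=F_{\rm free}+\mathcal IQ(\bar F)$, started from zero, converge in $L^\infty$ on bounded time intervals to the unique bounded solution. Since $Q(\bar F)\ge0$ where $F\le0$, and $Q(\bar F)\le0$ where $F\ge1$, this solution satisfies $0\le F\le1$.

For $0\le u\le1$ we have
\begin{equation}\label{energy}
\int\br v^2u'u_*'\,d\Xi\le\int(\br v^2+\br{v_*}^2)uu_*\,d\Xi\le2\|B\|_{L^1}\int\br v^2u\,dv.
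\end{equation}
Let $E_j(t)$ be the integral of $\br v^2\bar F^j$ over $\Omega\times\R^3$, where $F^j$ is the $j$-th iterate. By \eqref{data} and \eqref{energy}, on any bounded time interval,
\[
E_{j+1}(t)\le C+2\|B\|_{L^1}\int_0^tE_j\,ds,
\]
where $C$ depends on the data and the interval. By induction and Fatou's lemma, the energy of $F$ is locally bounded in time. By \eqref{energy} again, $F$ is regular. Together with Theorem \ref{Main1}, this proves the last assertion of the theorem and \eqref{decay} for integrable kernels.

\medskip\noindent{\bf Step 2. Compactness.} For a general kernel, let $Q_m$ and $F_m$ be the operator and the solution associated with $B_m$ in \eqref{Bm}. For large $m$, the solutions $F_m$ satisfy \eqref{decay} with a common $\lambda$. Taking $T=T_1$, we see that their energies are bounded, uniformly in $m$, on bounded time intervals. For $0\le F\le1$ we have
\[
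\int\br vF\,dv\le C\Big(1+\int\br v^2F\,dv\Big)^{4/5},
\]
as one sees by splitting the integral at a suitable radius. By \eqref{nu}, $Q_m(F_m)$ is therefore bounded in $L^{5/4}((0,t)\times\Omega\times\{|v|<R\})$ for all $t$ and $R$.

Along a subsequence, $F_m$ converges weakly-$*$ in $L^\infty$ to some $F$ with $0\le F\le1$ and locally bounded energy. We apply the averaging lemma to a countable dense set of test functions and extract again. Then, for almost every $(t,x)$,
\begin{equation}\label{weakv}
F_m(t,x,\cdot)\rightharpoonup F(t,x,\cdot)\quad\text{weakly-$*$ in }L^\infty(\R^3).
\end{equation}

\medskip\noindent{\bf Step 3. Limit of the collision term.} For $2\le l\le m\le\infty$ and $0\le u\le1$, the proof of \eqref{conv} gives
\begin{equation}\label{tailQ}
|Q_m(u)-Q_l(u)|\le Cl^{-3-\gamma}+\frac Cl\int|v-v_*|^2u_*\,dv_*,
\end{equation}
where $Q_\infty=Q$. In view of the energy bound, it is enough to pass to the limit in $Q_l(F_m)$ for fixed $l$.

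The quartic terms in $\G-\L$ cancel. So, for $\chi\in C_c^\infty(\R^3)$,
\[
\int Q_l(F)\chi\,dv=\iiint B_lF'F_*'\big\{\chi-\chi'-F(\chi+\chi_*-\chi'-\chi_*')\big\}\,d\sigma dv_*dv.
\]
All four velocities are bounded on the support of the integrand. Fix $(t,x)$ satisfying \eqref{weakv}. We claim that, for every $v$ and every bounded, compactly supported $A(v_*,\sigma)$,
\begin{equation}\label{bilinear}
\iint A\,F_m'F_{m*}'\,d\sigma dv_*\to\iint A\,F'F_*'\,d\sigma dv_*.
\end{equation}

We use the variables of \eqref{carleman}. By density in $L^1$, it suffices to treat $A/|z|=a_1(y)a_2(y')$ with $a_1,a_2\in C_c(\R^3)$. In polar coordinates the left-hand side of \eqref{bilinear} is then
\[
4\int_{\S^2}f_{1,m}\,\mathcal Rf_{2,m}\,de,\qquad f_{i,m}(e)=\int_0^\infty a_i(se)F_m(v+se)\,s\,ds.
\]
Here $\mathcal Rf(e)$ is the integral of $f$ over the great circle orthogonal to $e$. By \eqref{weakv}, the functions $f_{i,m}$ converge weakly in $L^2(\S^2)$. By the Funk--Hecke formula, $\mathcal R$ acts on spherical harmonics of degree $j$ as multiplication by $2\pi P_j(0)$, where $P_j$ is the Legendre polynomial. These numbers tend to zero, so $\mathcal R$ is compact, and \eqref{bilinear} follows.

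The convergence in \eqref{bilinear} is bounded, and hence strong in $L^1_{\rm loc}$ with respect to $v$. Combined with \eqref{weakv}, it gives $\int Q_l(F_m)\chi\,dv\to\int Q_l(F)\chi\,dv$ for almost every $(t,x)$. By dominated convergence, \eqref{tailQ} and Step 2, we conclude that
\[
Q_m(F_m)\rightharpoonup Q(F)\quad\text{weakly in }L^1((0,t)\times\Omega\times\{|v|<R\})
\]
for all $t$ and $R$.

\medskip\noindent{\bf Step 4. Conclusion.} The linear map $S\mapsto\mathcal IS(t)$ is bounded from this space to $L^1(\Omega\times\{|v|<R\})$. Thus, for every $t$, $F_m(t)$ converges weakly to $F_{\rm free}(t)+\mathcal IQ(F)(t)$. After a modification on a null set, $F$ is a mild solution and $F_m(t)\rightharpoonup F(t)$ for every $t$. The functional $\E$ is convex and weakly lower semicontinuous, and the right-hand side of \eqref{decay} does not depend on $m$. Hence $F$ satisfies \eqref{decay}.

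Finally, \eqref{pinsker} holds also at $T=0$, with $w_\ve=\1_{|\xi|\le\ve}$. Integrating it with $\ve=\min(1,\E^{1/2})$ gives $\|F-\mu\|_{L^1}\le C(\E^{1/2}+\E)$, and \eqref{L1} follows.
\end{proof}

\end{document}
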